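# Arrival Times of Localized Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the average pulsed transmission through a reciprocal quasi-1D sample with any number $N$ of equivalent channels. For every length $L$ and delay $t$, it is given exactly by an explicit random walk on Young diagrams, which has at most three dimensions however large $N$ is. We solve this walk asymptotically for $L$ much greater than the localization length $\bar\xi$. The transmitted energy arrives at $\ln t\sim\sqrt{L/\bar\xi}$, with a theta-function distribution that is independent of $N$. It is followed by a log-normal tail whose amplitude is found in closed form. No parameter is fitted. The dynamic single parameter scaling model is shown to have the correct leading decay rate but the wrong pulse shape.

---

Anderson localization [1] is hard to identify in the steady-state transmission of classical waves, because absorption also makes transmission fall exponentially with length. The average response to a pulse, $\langle I(t)\rangle$, avoids this ambiguity, since uniform absorption only multiplies it by an exponential in time [2].

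Zhang, Chabanov, Cheung, Wong, and Genack [3] measured $\langle I(t)\rangle$ for microwaves in samples with 32 channels and $L$ up to $3\bar\xi$. They described early times by diffusion, intermediate times by the self-consistent theory [4], and late times by a dynamic single parameter scaling (SPS) model. That model adds the decays of isolated modes with Gaussian Lyapunov exponents, and contains a coupling factor fitted to be $\beta=0.05$. They left open the problem of a single description for all times. The model has since been extended to fluctuations, but remains phenomenological [5].

Systematic results cover other parts of the problem. For one channel there is Berezinskii's moment hierarchy [6] and its representation by a jump process [7]. For infinitely many channels there are the transfer equations of the nonlinear $\sigma$ model [8]. Log-normal tails are known in 1D and in diffusive wires [9]. The pulse reflected by a semi-infinite waveguide is known for any $N$ [10], and Fyodorov recently obtained the density of narrow resonances of a finite 1D sample with one lead [11]. For multichannel transmission, the field correlator has been found at large frequency shifts, and a $t^{-2}$ decay preceding the log-normal tail has been conjectured [12]. To our knowledge, the shape and amplitude of the transmitted pulse in a localized multichannel sample have not been derived.

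In this Letter, we obtain both within the isotropic waveguide model [13]. We first give an exact representation of $\langle I(t)\rangle$ for all $N$, $L$, and $t$, which reduces to that of Ref. [7] at $N=1$. We then derive a closed formula for long samples. It covers both the delays at which almost all the energy arrives and the late tail. No assumption is made about the shapes, widths, or overlap of the modes.

The sample is lossless and weakly scattering, and it has ideal contacts. Its channels are statistically equivalent, with mean free path $\ell$ and a common axial velocity $v$. We set
$$b=(N+1)/2,\qquad \bar\xi=b\ell,\qquad s=L/\bar\xi,$$
so that $\langle\ln T\rangle\simeq-s$, and measure time in units of $\bar\xi/v$. Adding a slice at the input changes the reflection and transmission matrices according to the Stratonovich equations
$$d\mathsf r=dW-\mathsf r\,d\bar W\,\mathsf r+2i\omega\mathsf r\,ds,\qquad d\mathsf t=-\mathsf t\,d\bar W\,\mathsf r+i\omega\mathsf t\,ds, \tag{1}$$
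starting from $\mathsf r=0$ and $\mathsf t=1$. Here $W=\sum_\alpha w_\alpha S_\alpha$, where the $S_\alpha$ are an orthonormal basis of real symmetric matrices. The $w_\alpha$ are independent complex Brownian motions with $|dw_\alpha|^2=ds$. Forward scattering adds frequency-independent unitary rotations, which drop out below. The pulse response per incident channel is defined by
$$N^{-1}\langle{\rm tr}\,\mathsf t^\dagger(\omega)\mathsf t(\omega+\Omega)\rangle=\int e^{i\Omega t}\langle I(t)\rangle\,dt .$$

The exact result involves a continuous-time random walk, with length playing the role of time. A state $\lambda=(\mu,i)$ is a Young diagram with rows $\lambda_j=2\mu_j+\delta_{ij}$, $j=1,\dots,N$, so that only row $i$ is odd. We call $n=\sum_j\mu_j$ its level and define
$$x_j=2\mu_j+N-j,\qquad y_j=2\mu_j+1-j,$$
$$A_j^\pm=\prod_{k\ne j}\Big(1\pm\frac1{x_j-x_k}\Big),\qquad \sigma_{ij}=\frac{2}{(x_i-x_j+1)(x_i-x_j+2)} .$$
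There are three kinds of jump.

1. The row $\mu_j$ decreases by one at rate $x_j^2A_j^-/4$. The odd row then becomes $j$ with probability $\sigma_{ij}$, evaluated before the jump, and otherwise remains $i$.
2. A row $\mu_j$ with $j\ne i$ increases by one at rate $y_j^2A_j^+/4$.
3. The row $\mu_i$ increases by one, and the odd row becomes $i'$, at rate $y_{i'}^2A_{i'}^+\sigma_{i'i}/4$, evaluated after the jump.

Let the walk start at the one-box diagram $o$. Then, for all $N$, $s$, and $t$,
$$\langle I(t)\rangle=\mathbb E\Big[\delta\Big(t-\int_0^s[2n(s')+1]\,ds'\Big)\,\mathbf 1_{\lambda(s)=o}\Big]. \tag{2}$$
The zeros of the rates confine the walk to $\lambda_3\le2$. Thus $\mu$ consists of two rows and one column, and $i$ takes at most three values.

The result for long samples is as follows. Fix $N$ and $\epsilon>0$, and let $s\to\infty$. Uniformly for $\epsilon\sqrt s\le\ln t\le s/\epsilon$,
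$$\langle I(t)\rangle\simeq\frac{T_0}{t\sqrt s}\;\Theta'\Big(\frac{\ln t}{\sqrt s}\Big)\,B\Big(\frac{\ln t}{s}\Big), \tag{3}$$
where
$$\Theta(u)=\sum_{j=-\infty}^{\infty}(1-2j^2u^2)e^{-j^2u^2},\qquad T_0=\frac{\pi^{7/2}\,\Gamma(b)^2}{8\,\Gamma(b+\frac12)^2}\,\frac{e^{-s/4}}{s^{3/2}}, \tag{4}$$
$$B(\nu)=\frac{\Gamma(\frac12+\nu)^3\,\Gamma(b+\nu)^2}{16^{\nu}\,\pi^{3/2}\,\Gamma(1+\nu)^5\,\Gamma(b)^2}. \tag{5}$$
Equation (3) means that the ratio of its two sides tends to one after each is integrated over a time window of any fixed relative width.

To derive Eq. (2), we collect the required moments in the generating function
$$\Phi(U,e)=\mathsf t\,(1-U\mathsf r)^{-1}e ,$$
where $U$ is a symmetric matrix and $e$ a vector. Let $\partial_\alpha$ differentiate along $\delta U=S_\alpha$, and let $R_\alpha$ differentiate along $\delta U=US_\alpha U$, $\delta e=US_\alpha e$. Substitution turns Eq. (1) into the linear equation
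$$d\Phi=\sum_\alpha(R_\alpha\Phi\,dw_\alpha-\partial_\alpha\Phi\,d\bar w_\alpha)+i\omega D\Phi\,ds, \tag{6}$$
where $D=2n+1$ on terms of degree $n$ in $U$. We define an inner product by setting $U=YY^T$, taking $e$ to be the first column of $Y$, and averaging over Haar-distributed unitary $Y$.

Polynomials in $U$ contain each representation $2\mu$ of the unitary group once [14]. Those that are also linear in $e$ therefore contain each $\lambda=(\mu,i)$ once. Let $P_\lambda$ be the mean inner product of the $\lambda$ components of $\Phi(\omega)$ and $\Phi(\omega+\Omega)$. Then $P_o$ is the required correlator. Every operator produced by applying Itô's formula to $P_\lambda$ commutes with the unitary group, so Schur's lemma closes the equations:
$$\partial_sP_\lambda=\sum_{\lambda'}P_{\lambda'}Q_{\lambda'\lambda}+i\Omega DP_\lambda . \tag{7}$$
An off-diagonal element $Q_{\lambda\lambda'}$ is the squared norm, summed over $\alpha$, of the $\lambda'$ component of $\partial_\alpha f$ or $R_\alpha f$, for a unit vector $f$ in $\lambda$.

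We evaluate these elements in the Gaussian norm, in which $\partial_\alpha$ is adjoint to multiplication by $U_\alpha={\rm tr}\,S_\alpha U$. On the representation $2\mu$, the squared Gaussian norm is the squared Haar norm times $\prod_{(j,k)\in\mu}(N+2k-j)/2$ [15]. The vector $e$ contributes only a constant, because $ee^\dagger$ averages to $1/N$ at fixed $U$. By the Pieri rule for zonal polynomials [14], the derivatives lower $\mu_j$ with Gaussian weight $x_jA_j^-/2$. Conversion to the Haar norm supplies another factor $x_j/2$, giving the first rate above.

To identify the new odd row, the tensor index of $e$ must be moved past the two removed indices. In Young's orthogonal form, these two transpositions have axial distances $x_i-x_j+1$ and $x_i-x_j+2$. The odd row therefore remains $i$ with probability
$$[1-(x_i-x_j+1)^{-2}][1-(x_i-x_j+2)^{-2}]=1-\sigma_{ij}.$$

For upward jumps, let $E^U_{kl}$ and $E^e_{kl}$ be the generators of the unitary group acting on $U$ and $e$. Put $C_U=\sum E^U_{kl}E^U_{lk}$ and $C_{Ue}=\sum E^U_{kl}E^e_{lk}$. Direct differentiation gives
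$$R_\alpha=[\tfrac18C_U+\tfrac12C_{Ue},\,U_\alpha]-\tfrac b2U_\alpha .$$
The eigenvalue of $C_{Ue}$ is $y_i$, and that of $C_U$ grows by $4(y_j+b)$ when $\mu_j$ grows by one. Hence $R_\alpha$ acts as $U_\alpha$ times $h=(y_j+y'_{i'}-y_i)/2$, where primes refer to the upper state. The ratio of the upward to the downward rate is then $(2h/x_j')^2\dim\lambda'/\dim\lambda$. Weyl's dimension formula now gives the second and third rates. It follows that the walk obeys detailed balance with weights $m_o=1$ and
$$m_\lambda=\frac{\dim\lambda}{N}\,y_i^2\,\frac{\prod'_{(j,k)\in\mu}(2k-j-1)^2}{\prod_{(j,k)\in\mu}(N+2k-j)^2}, \tag{8}$$
where the primed product omits the box $(1,1)$.

The diagonal of $Q$ follows from an exact connection with the single-channel problem. Take $U=Y\,{\rm diag}(z,1,\dots,1)Y^T$, and multiply $e$ by $\sqrt\tau$, where $\tau=1-|z|^2$. Then $1-UU^\dagger=ee^\dagger$. This relation is preserved by the flow underlying Eq. (6),
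$$dU=U\,dW\,U-d\bar W,\qquad de=U\,dW\,e .$$
Using $\sum_\alpha S_\alpha XS_\alpha=({\rm tr}X+X^T)/2$, we find that $\tau=|e|^2$ diffuses with generator $\tau^2[(1-\tau)\partial_\tau^2-\partial_\tau]$, independently of $N$. On the functions $\tau(1-\tau)^k$, this generator acts as the symmetric matrix $Q_1$ of the $N=1$ walk, with upward rate $(k+1)^2$ and downward rate $k^2$.

For a unit vector $f$ in $\lambda$, different powers of $z$ are orthogonal under the average over $Y$. The average of $|f|^2$ is thus $\sum_{k\le n}\kappa_{\lambda k}\tau(1-\tau)^k$, with $\kappa_{\lambda k}\ge0$ and $\sum_k\kappa_{\lambda k}=1$. Applying the generator before or after averaging gives
$$Q\kappa=\kappa Q_1 . \tag{9}$$
Summation over $k$ shows that the rows of $Q$ sum to zero. Thus $Q$ generates the walk described above.

The total upward and downward rates obey simple sum rules. With $\phi=2n-y_i\ge0$,
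$$q_\downarrow=\sum_j\mu_j(\mu_j-j)+bn,\qquad q_\uparrow-q_\downarrow=y_i+b,\qquad Q\phi=b-1-\phi . \tag{10}$$
They follow from the partial fraction identity
$$\prod_k\Big(1\pm\frac1{z-x_k}\Big)=1\pm\sum_j\frac{A_j^\pm}{z-x_j},$$
expanded at large $z$ and evaluated at the poles of $\sigma$. In particular, downward and upward jumps change $y_i$ at the mean rates $n-y_i(y_i+N)/2$ and $n+1+(y_i+1)(y_i+1+N)/2$.

The drift of $n$ is at most $2n+b$, so the walk does not explode. Also, $P_\lambda$ has finite moments in $n$. Indeed, the level-$n$ part of $\Phi$ is bounded by $\|\mathsf r\|^n$, and $(1-\|\mathsf r\|)^{-1}$ has finite moments because the transfer matrix does. The Feynman–Kac formula therefore solves Eq. (7), which establishes Eq. (2).

We turn to the derivation of Eq. (3). The same partial fractions give $\sum_jy_j^2A_j^+=\sum_jx_j^2A_j^-$. By Eq. (8), the diagrams obtained by adding a box to $2\mu$ then have the same total weight as those obtained by removing one. Every level therefore has total weight one. Stirling's formula shows that, within constant factors,
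$$m_\lambda\asymp\frac{(\mu_1-\mu_2+1)(\mu_i+1)^2}{(\mu_1+1)^3(\mu_2+1)^3}.$$
Hence the one-row diagram keeps a nonzero weight as $n\to\infty$, and the average of $\phi^2$ over level $n$ is $O(\ln n)$. All norms and pairings below are sums over diagrams with weight $m$.

Let $H=-Q-\frac14$ and $H_1=-Q_1-\frac14$. The solutions of $(H_1+\nu^2)f=0$ that are regular at $k=0$ are the continuous dual Hahn polynomials. By Eq. (9),
$$\psi_\nu(\lambda)=\sum_k\kappa_{\lambda k}\;{}_3F_2(-k,\tfrac12+\nu,\tfrac12-\nu;1,1;1)$$
solves $(H+\nu^2)\psi_\nu=0$, with $\psi_\nu(o)=1$. We use repeatedly that $H\ge(Hf)/f$, as a quadratic form, for any positive $f$. Since $\psi_0>0$, this gives $H\ge0$.

The one-row representation is spanned by the functions $(\mathbf a^Te)(\mathbf a^TU\mathbf a)^n$. Expanding them in $z$ gives
$$\kappa_{\lambda k}=\binom nk\frac{(\frac32)_k\,(b-1)_{n-k}}{(b+\frac12)_n}.$$
On one-row diagrams, $\psi_\nu$ is therefore ${}_4F_3(-n,\frac12+\nu,\frac12-\nu,\frac32;1,1,b+\frac12;1)$. The poles of its Mellin–Barnes integral give, for ${\rm Re}\,\nu\ge0$,
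$$\psi_\nu=\frac{c(\nu)n^\nu+c(-\nu)n^{-\nu}}{\sqrt n}+O(n^{{\rm Re}\,\nu-3/4}),\qquad c(\nu)=\frac{\Gamma(2\nu)\Gamma(1+\nu)\Gamma(b+\frac12)}{\Gamma(\frac12+\nu)^3\Gamma(b+\nu)\Gamma(\frac32)} . \tag{11}$$
When ${\rm Re}\,\nu>1/4$, the term with $c(-\nu)$ is omitted, here and below, since its contribution lies within the error.

Two inequalities control the remaining diagrams. Let $\Pi$ be the average over $m$ at fixed $n$. The first inequality is
$$H+\Pi+V\ge\tfrac12, \tag{12}$$
where $V$ is a sufficiently large constant on finitely many low levels and vanishes elsewhere. It suffices to obtain the bound $2/3$ for functions supported at large $n$. Where $\phi$ is large, the positive function $\phi+1$ and Eq. (10) give $H\ge\frac34-b/(\phi+1)$.

Where $\phi$ is bounded and $n$ is large, $i=1$. Up to factors $1+O(1/n)$, the weights and rates separate into the single-channel walk of $\mu_1$ and an independent walk of the lower rows. Lengthening one row raises $A^+$ and lowers $A^-$ for the others. Two nested copies of the lower rows can therefore be coupled to stay nested. By Eq. (10), their mean difference in size decays as $e^{-s}$, so their spectral gap is at least one. Averages at fixed $\mu_1$ and at fixed $n$ differ by $O(1/n)$ for functions of bounded energy. Since $H_1\ge0$, we obtain $H+\Pi\ge1-o(1)$ in this region.

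We join the two regions by a partition of unity that varies slowly in $\ln(\phi+1)$. Its cost can be made arbitrarily small, because the lower rows have rates $O((\phi+1)^2)$, the symmetrized amplitude for changing $i$ is $O(1/n)$, and large $\phi$ has small weight in $\Pi$. This proves Eq. (12).

The second inequality is of Combes–Thomas type [16]. Let $\rho=n+n_*$, and let $a$ be real and bounded. The expectation of $\rho^aH\rho^{-a}$ in a unit vector $f$ equals the expectation of $H$ in $|f|$, plus
$$\sum_{\rm edges}m_\lambda Q_{\lambda\lambda'}|f_\lambda f_{\lambda'}|\Big[2\sin\frac{\vartheta+ia\ln(\rho'/\rho)}2\Big]^2 ,$$
where $\vartheta$ is the phase difference of $f$ across the edge. This is a sum of squares of complex numbers. By Eq. (10), $q_\uparrow+q_\downarrow\le2n^2+O(n+1)$, so their squared imaginary parts sum to at most $a^2$ if $n_*$ is large. The expectation thus lies in the region $\{z^2:|{\rm Im}\,z|\le|a|\}$.

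For $p\ge0$ and $G_p=(H+pD+\nu^2)^{-1}$, it follows that
$$\|\rho^aG_p\rho^{-a}\|\le({\rm Re}\,\nu-|a|)^{-2},\qquad |a|<{\rm Re}\,\nu . \tag{13}$$
Up to a factor polynomial in $|\nu|$, the same bound holds from the dual of the energy norm, $\|f\|_*=\|(1+H+pD)^{1/2}f\|$, to that norm. The calculation also shows that conjugation by $\rho^a$ lowers the real part of the form in Eq. (12) by at most $a^2$.

We now apply these bounds to $g_p=G_p\mathbf 1_o$. By Eq. (2), the Laplace transform of the pulse is
$$\tilde I(p)=\frac{e^{-s/4}}{\pi i}\int_{{\rm Re}\,\nu=\nu_0}\nu\,e^{s\nu^2}g_p(o)\,d\nu . \tag{14}$$
We take $p$ of order $1/t$, $\nu_0=\ln t/s$, and $a=\nu_0-\epsilon^2/(2\ln t)$. The symbol $\lesssim$ denotes a bound up to a fixed power of $\ln t$. Equation (13) gives $\|\rho^ag_p\|_*\lesssim1$.

For $|{\rm Im}\,\nu|\le1/10$, define a function $F(n)$ by $(H_1+1+pD+\nu^2)F=\Pi g_p$. The remainder $f=g_p-F$ obeys
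$$(H+\Pi+V+pD+\nu^2)f=\mathbf 1_o+Vf-(H-H_1)F,\qquad (H_1+pD+\nu^2)F=\Pi f . \tag{15}$$
With $\nabla$ the difference in $n$, Eq. (10) gives
$$|(H-H_1)F|\le C\,\frac{\phi+1}{n+1}\,\big[n^2|\nabla^2F|+(n+1)|\nabla F|\big].$$
We eliminate $\nabla^2F$ using the definition of $F$, and use the $O(\ln n)$ average of $\phi^2$. This source then decays faster than $g_p$ by at least $\rho^{-1/4}$ in norm, and by $\rho^{-3/4}$ if $p=0$. Equation (12) yields $\|\rho^{a+\delta}f\|_*\lesssim1$ for a small $\delta>0$ depending only on $\epsilon$.

The same construction applies to $\psi_\nu$, with $p=0$ and no source at $o$. The growth of the Hahn polynomials gives $\|\rho^{-a'}\psi_\nu\|\le C$ for $a'=\max(\nu_0,\frac12)+\delta$. The gain $\rho^{-3/4}$ then gives $\|\rho^{-\nu_0+\delta}f\|\le C$ for its remainder. Since one-row diagrams have weight bounded below, Eq. (11) holds in this norm on all diagrams.

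What remains is a matching problem of the kind familiar in 1D [6,17]. For $n\ge n_1\approx\sqrt t$, the decaying solution of the continuum version of $(H_1+pD+\nu^2)F=0$ is
$$\chi_p(n)=2n^{-1/2}K_{2\nu}(\sqrt{8pn}).$$
Choose $\mathcal A$ so that $F=\mathcal A\chi_p$ at $n_1$. The two small-argument terms of $K_{2\nu}$ cannot cancel there, because $\nu_0\ln t\ge\epsilon^2$, so $|\mathcal A|\lesssim t^{-\nu_0}$. The difference $F-\mathcal A\chi_p$ is driven by $\Pi f$ and by a discretization error of relative order $1/n$. Equation (13), with a Dirichlet condition at $n_1$, gives $\|\rho^a(g_p-\mathcal A\chi_p)\|_*\lesssim t^{-\delta/2}$ on $n\ge n_1$.

To determine $\mathcal A$, let $\theta(n)$ fall smoothly from one at $n_1$ to zero at $2n_1$. Pairing the equation for $g_p$ with $\theta\psi_\nu$, without complex conjugation, gives
$$1=([H,\theta]\psi_\nu,\,g_p)+p\,(\theta\psi_\nu,\,Dg_p).$$
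The last term is $\lesssim t^{-1/2}$. Up to an error $\lesssim t^{-\delta/2}$, the first is $\mathcal A$ times the Wronskian of Eq. (11) with $\chi_p$,
$$\mathcal W_p=Z(\nu)(2p)^{-\nu}+Z(-\nu)(2p)^{\nu},\qquad Z(\nu)=\Gamma(1+2\nu)\,c(\nu). \tag{16}$$
Thus $g_p=\chi_p/\mathcal W_p$ on $n\ge n_1$, to the same accuracy.

To isolate delays of order $t$, take the $M$th difference over $p_l=p_0+l/t$, with $p_0t>0$ fixed and $M>1+2/\epsilon$. The resolvent identity gives
$$\sum_{l=0}^M(-1)^l\binom Ml g_{p_l}(o)=\frac{M!}{t^M}\,\big(g_{p_0},\,DG_{p_1}\cdots DG_{p_M}\mathbf 1_o\big). \tag{17}$$
Apply Eq. (13) to each resolvent, and use $D/(t+D)\le C(\rho/t)^{2a/(M-1)}$ for each of the last $M-1$ factors of $D$. Then Eq. (17) is $\lesssim t^{-2\nu_0}$, times a polynomial in $|\nu|$, on the whole contour. The part with $|{\rm Im}\,\nu|>1/10$ is negligible, since it carries the factor $e^{-s/100}\le t^{-\epsilon/100}$.

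By the same estimate, levels $n<t^{1-\eta}$ contribute $\lesssim t^{-2\nu_0-\eta}$ to the pairing in Eq. (17). On higher levels, we expand the product back into the individual $g_{p_l}$ and replace each by $\chi_{p_l}/\mathcal W_{p_l}$. The error is $\lesssim t^{-2\nu_0(1-\eta)-\delta/2}$. For small $\eta$, both errors are below $t^{-2\nu_0}$ by a power of $t$. So is the error in replacing the sum by an integral from zero, which we evaluate using
$$(p'-p)\int_0^\infty2n\,\chi_p\chi_{p'}\,dn=\frac{\pi}{\sin2\pi\nu}\big[(p'/p)^\nu-(p/p')^\nu\big].$$
For $\nu_0\ge1/2$ only the $M$th difference converges at zero, and its value follows by analytic continuation. As a result, $g_p(o)$ in Eq. (17) can be replaced by
$$-\frac{\pi\,(2p)^\nu}{Z(\nu)\,\mathcal W_p\sin2\pi\nu}=-\frac{\pi}{Z(\nu)^2\sin2\pi\nu}\sum_{j\ge1}\Big[-\frac{Z(-\nu)}{Z(\nu)}\Big]^{j-1}(2p)^{2j\nu}. \tag{18}$$

In an $M$th difference, $p^z$ is equivalent to the Laplace transform of $t^{-1-z}/\Gamma(-z)$. Put $u=\ln t/\sqrt s$. If $u$ stays bounded, then $\nu\sim s^{-1/2}$ and $Z\simeq Z_0/\nu$, with $Z_0=\Gamma(b+\frac12)/[\pi^2\Gamma(b)]$. The series converges geometrically on the contour, and Eq. (14) gives
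$$t\langle I(t)\rangle\simeq\frac{e^{-s/4}}{\pi iZ_0^2}\sum_{j\ge1}j\int\nu^3e^{s\nu^2-2j\nu\ln t}\,d\nu=\frac{T_0}{\sqrt s}\,\Theta'(u). \tag{19}$$
If $u\to\infty$, the terms with $j\ge2$ are negligible. The saddle point at $\nu_0$ then gives
$$t\langle I(t)\rangle\simeq\frac{\nu_0\,4^{\nu_0}}{c(\nu_0)^2\,\Gamma(1+2\nu_0)}\,\frac{e^{-s/4-u^2}}{\sqrt{\pi s}} . \tag{20}$$

These inversions are justified by positivity. The $M$th difference of $\tilde I$ is the Laplace transform of the positive measure $(1-e^{-t'/t})^M\langle I(t')\rangle dt'$. Convergence for every $p_0t>0$ therefore implies convergence on every window of fixed relative width [18]. Since $B(0)=1$ and $\Theta'(u)\simeq8u^3e^{-u^2}$ at large $u$, both cases agree with Eq. (3). Every sequence of $(s,t)$ in the stated range has a subsequence in one of the two cases, which proves uniformity.

Almost no energy arrives outside this range. The mean of the integral in Eq. (2) is $O(e^{2s})$, so delays with $\ln t>3s$ carry energy $O(e^{-s})$. For early times, set $p=e^{-\epsilon\sqrt s}$. Equation (11) at $N=1$ shows that the Hahn polynomials with $\nu=i/|\ln p|$ are positive for $k<p^{-2}$, so $\psi_\nu>0$ for $n<p^{-2}$. Since $pD\gg1$ beyond $n=p^{-3/2}$, a cutoff between these levels gives $H+pD\ge1/\ln^2p$. By Eq. (9), $\langle T\rangle=\tilde I(0)$ is at most its single-channel value, which is $O(s^{-3/2}e^{-s/4})$ [7]. Using the spectral bound for half the length and this bound for the other half gives $\tilde I(p)\le CT_0e^{-1/(2\epsilon^2)}$.

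It follows that $\langle T\rangle\simeq T_0$ and that, for every $N$,
$$\frac1{\langle T\rangle}\int_0^{\exp(u\sqrt s)}\langle I(t)\rangle\,dt\;\longrightarrow\;\Theta(u)=\frac{4\pi^{5/2}}{u^3}\sum_{j\ge1}j^2e^{-\pi^2j^2/u^2}. \tag{21}$$
This is the distribution of $\sqrt2$ times the maximum of a standard Brownian excursion [19].

Several known limits provide checks. For $N=1$, $T_0=\frac12\pi^{5/2}s^{-3/2}e^{-s/4}$ is the 1D mean transmission [7]. For large $N$, $NT_0\to\frac14\pi^{7/2}s^{-3/2}e^{-s/4}$ is the conductance per spin found with the $\sigma$ model [20]. For $N\to\infty$ at fixed $L/\ell$, the total rates in Eq. (10) become $b(n+1)$ and $bn$. Equation (2) then gives
$$\tilde I(p)=\Big[\cosh ks+\frac{b+p}{k}\sinh ks\Big]^{-1},\qquad k^2=p(p+2b).$$
This is classical two-stream transport, which is diffusive for $L\gg\ell$. Interference enters through the terms quadratic in $\mu_j$, which compete with $bn$ once $n\sim N$. A walk that stays at such levels has a delay of order the Heisenberg time, $2Ns$.

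Equation (3) can now be compared with the dynamic SPS model. In the window-averaged sense, it gives the decay rate
$$\Lambda(t)=-\frac{d\ln\langle I(t)\rangle}{dt}\simeq\frac1t\Big(1+\frac{2\ln t}{s}\Big). \tag{22}$$
The local exponent passes through 2 at $\ln t=s/2$, so the $t^{-2}$ decay anticipated in Ref. [12] is not a separate regime.

In the model of Ref. [3], a mode with Lyapunov exponent $\gamma$ at depth $z$ has transmission $e^{-2\zeta}$ and decay rate $\Gamma\simeq2\beta v_E\gamma e^{-\gamma L}\cosh\zeta$. Here $\zeta=\gamma(L-2z)$, and $v_E$ is the transport velocity. The product $\gamma L$ is Gaussian, with mean and variance $s/2$. Averaging $e^{-2\zeta}\Gamma^2e^{-\Gamma t}$, with $\Gamma$ as the integration variable, reproduces Eq. (22), which supports the use of the model for late decay rates. At fixed $u$, however, it gives
$$t\langle I(t)\rangle\propto\beta\,s^{-3/2}e^{-s/4}e^{-u^2}.$$
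This is largest as $u\to0$, where the true profile $\Theta'(u)$ vanishes. It also lacks the factor $u^3$ at large $u$. No choice of $\beta$ corrects either feature.

Equation (5) also suggests why the fitted coupling is small. For large $N$, $B\propto N^{2\nu}$, which amounts to stretching the time scale of the tail by $N$. This corresponds to $\beta\sim1/N$, the same order as the value $0.05$ fitted at $N=32$. The comparison is only qualitative, because the measured samples have internal reflection and $s=2$ or $3$, where Eq. (3) is not controlled. Equation (2) holds at those lengths, but we have not evaluated it numerically or compared it with the data.

In conclusion, pulsed transmission through an isotropic quasi-1D sample is described at all times by a single random walk with explicit rates. The walk reproduces diffusion for small diagrams, and the growth of its first row produces the long delays of localized waves. In long samples, the arrival times follow the universal law (21), and the tail has the amplitude (20) for every channel number. A quantitative test against existing microwave measurements will require including internal reflection and the spread of channel velocities.

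---

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] R. L. Weaver, Phys. Rev. B **47**, 1077 (1993).

[3] Z. Q. Zhang, A. A. Chabanov, S. K. Cheung, C. H. Wong, and A. Z. Genack, *Dynamics of Localized Waves*, arXiv preprint (2007); Phys. Rev. B **79**, 144203 (2009).

[4] S. E. Skipetrov and B. A. van Tiggelen, Phys. Rev. Lett. **92**, 113901 (2004).

[5] J. Wang *et al.*, arXiv:1111.1943; C. Tian, arXiv:1301.6225.

[6] V. L. Berezinskii, Sov. Phys. JETP **38**, 620 (1974).

[7] J.-P. Fouque, J. Garnier, G. Papanicolaou, and K. Sølna, *Wave Propagation and Time Reversal in Randomly Layered Media* (Springer, 2007).

[8] K. B. Efetov and A. I. Larkin, Sov. Phys. JETP **58**, 444 (1983).

[9] B. L. Altshuler and V. N. Prigodin, JETP Lett. **47**, 43 (1988); B. A. Muzykantskii and D. E. Khmelnitskii, Phys. Rev. B **51**, 5480 (1995); A. D. Mirlin, Phys. Rep. **326**, 259 (2000).

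[10] M. Titov and C. W. J. Beenakker, Phys. Rev. Lett. **85**, 3388 (2000).

[11] Y. V. Fyodorov, arXiv:2608.15562.

[12] C. W. J. Beenakker, arXiv:cond-mat/0009061, Secs. III B and IV, and references therein.

[13] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. **181**, 290 (1988).

[14] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford, 1995), Chaps. VI and VII; M. Lassalle, C. R. Acad. Sci. Paris I **310**, 253 (1990).

[15] J. Faraut and A. Korányi, J. Funct. Anal. **88**, 64 (1990). For related Markov processes on partitions, see A. Borodin and G. Olshanski, Probab. Theory Relat. Fields **135**, 84 (2006).

[16] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[17] V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Sec. XIII.1.

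[19] K. L. Chung, Ark. Mat. **14**, 155 (1976); D. P. Kennedy, J. Appl. Probab. **13**, 371 (1976).

[20] M. R. Zirnbauer, Phys. Rev. Lett. **69**, 1584 (1992); A. D. Mirlin, A. Müller-Groeling, and M. R. Zirnbauer, Ann. Phys. **236**, 325 (1994).
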